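\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Suppression of de Sitter Black Hole Creation\\[4pt] in All Dimensions}

\vspace*{0.4in}
{\large\bf Abstract}
\end{center}

A stationary universe is created from a constrained instanton with relative
probability $\exp(A/4)$, where $A$ is the total area of its horizons. We prove
that with two or more non-degenerate horizons, $A$ is strictly less than the
horizon area of empty de Sitter space. This holds in all dimensions, for any
number, topology and rotation of the horizons, if the null energy condition is
satisfied and future infinity has one regular point. No asymptotic condition is
needed for static vacuum solutions, or for 4-dimensional solutions which have a
cosmological horizon and obey the dominant energy condition. For the Kerr-de
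Sitter family with arbitrary spins we also find the optimal bound at fixed
black hole area.

\vspace*{0.3in}
PACS number(s): 04.70.Dy; 98.80.Qc; 04.20.Gz; 04.50.Gh

\pagebreak

The no-boundary proposal [1] gives each universe a weight, and the natural
standard of comparison is the weight of empty de Sitter space. Wu [2] showed
that the weight of a Kerr-de Sitter black hole in any dimension is the
exponential of the sum of its two horizon entropies. The constrained path
integral behind this formula has since been clarified [3][4]. The formula does
not say how large the weight can be, and this question is no longer confined to
explicit metrics. Static and spinning binaries have been found numerically [5],
and static solutions with any number of black holes are now known to exist [6].

It is widely expected that empty de Sitter space has the largest entropy. Bousso
argued for this from the generalised second law when the future is
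asymptotically de Sitter, and conjectured it more widely [7]. Boucher, Gibbons
and Horowitz proved $A\le 12\pi/\Lambda$ for a 4-dimensional static vacuum with
one horizon [8]. Later static results bound individual horizons, or sums
weighted by the surface gravities [9]. Bishop's theorem gives the bound in all
dimensions when a static instanton is smooth [10], which requires equal surface
gravities. Separate bounds on the two Kerr-de Sitter areas were studied in [11].

Two works are closest to ours. Maeda, Koike, Narita and Ishibashi [12] obtained
$A_1+A_2+\sqrt{A_1A_2}\le 12\pi/\Lambda$ for one black hole of spherical
topology in four dimensions. They do not need stationarity, but they assume
de Sitter asymptotics, cosmic censorship, and smooth null hypersurfaces between
the horizons along which the Hawking mass is monotonic. Gadioux and Wang [13]
followed the past light cone of a point at infinity in the Schwarzschild-de
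Sitter metric, and computed how its area grows from $A_1+A_2$ to the de Sitter
value. Our first bound uses their choice of light cone and the mechanism of
Hawking's area theorem [14], for a general stationary solution in any dimension.
We then remove the asymptotic condition in two cases, and finally sharpen the
bound for the Kerr-de Sitter family. Caustics are allowed throughout.

Let $D\ge4$ and $d=D-2$. We set Newton's constant and the de Sitter radius to
unity, so that $\Lambda=(D-1)(D-2)/2$. The de Sitter horizon area $A_0$ is then
the volume of the unit sphere $S^d$. Write $D=2N+1+\epsilon$ with $\epsilon=0$
or $1$. The Kerr-de Sitter metric [15] has a mass parameter $M>0$ and real
rotation parameters $a_1,\dots,a_N$. Its black hole and cosmological horizons
lie at the two largest roots $0<r_1<r_2<1$, assumed simple, of
\begin{equation}
r^{\epsilon-2}(1-r^2)\prod_{i=1}^N(r^2+a_i^2)=2M, \tag{1}
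\end{equation}
and their areas are
\begin{equation}
A_l=A_0\,r_l^{\epsilon-1}\prod_{i=1}^N\frac{r_l^2+a_i^2}{1+a_i^2}. \tag{2}
\end{equation}
The equator of its instanton consists of two copies of the slice $t=0$,
$r_1\le r\le r_2$.

We keep only the following features of this example. The created spacetime
$(X,g)$ is smooth and globally hyperbolic, and the equator $E$ is a spacelike
Cauchy surface. It contains a compact connected region $\Sigma$, whose smooth
boundary $B$ has components $B_1,\dots,B_n$ with areas $A_l$. We put
$A=\sum_l A_l$ and assume:

\begin{itemize}
\item[(a)] There are commuting complete Killing vectors
$\xi,\eta_1,\dots,\eta_q$ $(q\ge0)$ tangent to $B$, and the flows of the
$\eta_i$ have period $2\pi$. At each interior point of $\Sigma$ some combination
$\xi+c^i\eta_i$ is future timelike. The $c^i$ may depend on the point, so
ergoregions are allowed.
\item[(b)] For each $l$ a combination $\xi_l=\xi+\Omega^i_l\eta_i$ vanishes on
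$B_l$. It boosts the normal planes of $B_l$ at a rate $\kappa_l>0$, the surface
gravity, towards the future on the side of $\Sigma$.
\item[(c)] The Einstein equation $G_{ab}+\Lambda g_{ab}=8\pi T_{ab}$ holds, and
$T_{ab}$ obeys the null energy condition.
\end{itemize}

With the angular momenta and charges fixed, the constrained instanton has the
action $I=-A/4$. The canonical part of the action vanishes by stationarity and
the constraints, and each horizon contributes $-A_l/4$. As noted in [2], this
argument does not depend on the form of the metric. Hence, at the $WKB$ level,
\begin{equation}
\frac{P}{P_{dS}}\approx\exp\frac{A-A_0}{4}. \tag{3}
\end{equation}
We take (3) from the earlier work. The bounds on $A$ below are geometric
theorems and do not depend on it.

We use standard causality theory [16]. In particular, $E$ is acausal and the
causal relation is closed. A causal curve leaving a point or a spacelike
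submanifold can be deformed into a timelike one, unless it is a null geodesic,
normal to the submanifold, with no conjugate or focal point before its end. We
write $x\ll x'$ for $x'\in I^+(x)$, and $|\cdot|$ for volume. Three preparations
are needed.

The first concerns the horizons. Let $k$ and $\bar k$ be future null normals of
$B$, pointing out of and into $\Sigma$, with $g(k,\bar k)=-1$. For $y\in B$ set
\begin{equation}
h(U,y)=\exp_y(Uk),\qquad \bar h(V,y)=\exp_y(V\bar k). \tag{4}
\end{equation}
Over $B_l$ the flow of $\xi_l$ acts by $U\to e^{-\kappa_lt}U$ and
$V\to e^{\kappa_lt}V$. Therefore these geodesics are complete. The metrics
induced on the null hypersurfaces $H$ and $\bar H$ which they generate are
invariant under this scaling, so each is the pull-back of the metric of $B$. The
part $U<0$ of $H$ consists of the past horizons of the stationary region.

The hypersurface $H$ is achronal. Suppose $z\ll z'$ on $H$, and apply the flow of
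$\xi$, which differs from that of $\xi_l$ only by rotations. Along a sequence
$t\to\infty$ the two points converge to causally related points of $B$, hence to
a single point $y$. By strong causality the timelike curves joining them shrink
to $y$. But the sheet of $H$ through $y$ is locally a level set of a function
with null gradient, and such a function is strictly monotonic on timelike
curves. This is a contradiction. The same limit shows that $h$ is injective,
because it is locally injective near $B$.

The second preparation is that each interior point $x$ of $\Sigma$ sees every
generator of $H$. That is, there is a $U_0$ such that
\begin{equation}
h(U,y)\ll x\qquad\mbox{for all } y\in B,\ U\le U_0. \tag{5}
\end{equation}
Let $\varphi=(t,\theta)$ run over the group $\mathbb R\times T^q$ generated by
the Killing vectors. For interior points of $\Sigma$, write $x\prec x'$ if
$x\ll\varphi x'$ for all $\theta$ and all sufficiently large $t$. This relation
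is transitive. It is also reflexive, since the $c$ for which $\xi+c^i\eta_i$ is
future timelike at $x$ contain a ball, the corresponding orbits of $x$ are
timelike, and $t$ times this ball covers the torus for large $t$.

Now fix $\varphi_0$ with $x\ll\varphi_0x$. For $x'$ near $x$ we have
$x\ll\varphi_0x'$ and $x'\ll\varphi_0x$. For large $t$ it follows that
\[
x\ll\varphi\varphi_0^{-1}x\ll\varphi x',\qquad x'\ll\varphi_0x\ll\varphi x .
\]
Thus nearby points are related both ways, and by connectedness all interior
points are related. Next, $h(-1,y)$ lies in the chronological past of an
interior point of $\Sigma$. Indeed, the inward normal $\nu$ of $B$ in $\Sigma$
has $g(k,\nu)<0$, so moving the end $y$ of the generator along $\nu$ deforms it
into a timelike curve. By compactness, finitely many interior points $x_j$ serve
for all $y$. Taking $\varphi$ along the flow of $\xi_l$, we find for $y\in B_l$
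and all large $t$ that $h(-e^{\kappa_lt},y)\ll\varphi^{-1}x_j\ll x$ for some
$j$. This proves (5).

The third preparation is a way to count area in the presence of caustics.
Consider a family of null geodesics, labelled by a Riemannian $d$-manifold
$\Gamma$, which issue from a point or normally from a spacelike surface. Let $J$
be the cross-sectional area spanned by its Jacobi fields per unit volume of
$\Gamma$. In an affine parameter $s$, the Raychaudhuri equation and (c) give
\begin{equation}
\frac{d^2}{ds^2}J^{1/d}\le0 \tag{6}
\end{equation}
up to the first conjugate or focal point.

A null geodesic which is not a generator of $H$ can meet $H$ only transversally.
It does so at most once. Otherwise the segment between two crossings, continued
along a generator, would be a broken causal curve with both ends on $H$,
contrary to achronality. So the members which cross $H$ form an open subset of
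$\Gamma$, and the label $y$ of the generator crossed defines a $C^1$ map $\Phi$
from this subset to $B$. The derivative of the crossing point differs from a
Jacobi field by a multiple of the null tangent, which changes no inner product.
Hence the Jacobian of $\Phi$ is the value of $J$ at the crossing. For a
measurable set $\Gamma_0$ of crossing members, the area formula gives
\begin{equation}
|\Phi(\Gamma_0)|\le|\Gamma_0|\qquad\mbox{if } J\le1 \mbox{ at their crossings}.
\tag{7}
\end{equation}

We can now derive the first bound. Call $p$ a \emph{regular point of future
infinity} if $X$ is an open subset of a globally hyperbolic spacetime
$(\tilde X,\tilde g)$ containing $p$, with $\tilde g=\omega^2g$ and $\omega>0$ on
$X$, where $\tilde g$ and $\omega$ are $C^3$ on $\tilde X$ and
\begin{equation}
\omega(p)=0,\qquad \tilde g^{ab}\partial_a\omega\,\partial_b\omega\,(p)=-1,
\qquad J^-(p)\setminus\{p\}\subset X. \tag{8}
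\end{equation}
These are the usual properties of a point on a spacelike de Sitter infinity,
such as that of the Kerr-de Sitter metric. The middle condition follows from the
Einstein equation when the trace of $T_{ab}$ tends to zero. Suppose that one
such $p$ lies in the chronological future of the interior of $\Sigma$. If $E$
consists of two copies of $\Sigma$, its location is no restriction, since the
open set $I^-(p)$ meets the interior of at least one copy.

Take the past light cone of $p$, with $\Gamma=S^d$. Its initial tangents are
$e-e_0$, where $e_0$ is the future unit vector parallel to the gradient of
$\omega$, and $e$ is a unit vector orthogonal to $e_0$. In the $\tilde g$-affine
parameter $\sigma$ one has $\omega\sim\sigma$ and $\tilde J\sim\sigma^d$, so
$J=\tilde J/\omega^d\to1$ as $\sigma\to0$. Meanwhile the physical affine
parameter $s=\int d\sigma/\omega^2$ tends to $-\infty$. A concave function with
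a finite limit at $-\infty$ is non-increasing. Thus (6) gives $J\le1$ up to the
first conjugate point.

By (5), all points of $H$ with $U\le U_0$ lie in $I^-(p)$. On the other hand,
every generator eventually leaves $J^-(p)$. If one did not, its future half
would lie in a compact causal diamond of $\tilde X$ and have an endpoint there.
Since it is complete in $X$, this endpoint would be $p$, by (8). Its late points
would then lie in the open set $I^+(h(U_0,y))$, and the timelike curves
concerned would lie in $X$. This contradicts achronality.

Since $J^-(p)$ is closed and $B$ is compact, $U$ is bounded above on
$H\cap J^-(p)$. Therefore
\[
Z=H\cap\big(J^-(p)\setminus I^-(p)\big)
\]
is compact and meets every generator. Each point of $Z$ is joined to $p$ by a
null geodesic. Any such geodesic has no interior conjugate point, and it is not
a generator, because no generator ends at $p$. Let $\Gamma_0$ be the set of
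their directions at $p$. Then $\Phi(\Gamma_0)=B$, and (7) gives
\begin{equation}
A\le|\Gamma_0|\le A_0. \tag{9}
\end{equation}
The segments from $p$ to $Z$ lie in the compact set $J^+(Z)\cap J^-(p)$, which
every past null geodesic from $p$ leaves at a finite $\sigma$. So their
parameter lengths are locally bounded, and $\Gamma_0$ is closed. If $A=A_0$,
then $\Gamma_0$ is the whole sphere, and its continuous image $B$ is connected.
\emph{Therefore, under (a)--(c), one regular point of infinity to the future of
$\Sigma$ implies $A\le A_0$ in every dimension, and $A<A_0$ if $n\ge2$.}

Solutions such as those of [5][6] are constructed only between their horizons,
so it is desirable to avoid any appeal to infinity. We shall replace the light
cone by a light-sheet, in the sense of [7], which leaves a part of one future
horizon. Fix a component $B_c$. For a function $\psi$ on it, consider the cut
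$V=\psi(y)$ of $\bar H$. Let $k_\psi$ be the null normal of the cut with
$g(k_\psi,\partial_V)=-1$, and let $\Theta[\psi]$ be its expansion. The boost
gives $\Theta[b\psi]=b\,\Theta[\psi]$ for constants $b>0$, so $\Theta$ equals its
linearisation at $\psi=0$. This linearisation is given by the stability operator
of a marginally trapped surface [17]:
\begin{equation}
-\Theta[\psi]=L\psi\equiv-\Delta\psi+2\zeta\cdot\nabla\psi+
\Big(\tfrac12R_B-G(k,\bar k)+\nabla\cdot\zeta-|\zeta|^2\Big)\psi. \tag{10}
\end{equation}
Here $R_B$ is the scalar curvature of $B_c$ and $\zeta$ is the connection form
of its normal bundle.

Let $W\subset B_c$ be a connected open set with smooth, possibly empty,
boundary. On $W$ the operator $L$ has a real principal Dirichlet eigenvalue
$\mu(W)$, with an eigenfunction $\psi>0$. We call $B_c$ \emph{cosmological} if
$\mu(B_c)\le0$. For example, the 4-dimensional Schwarzschild-de Sitter metric has
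$\mu(B_l)=r_l^{-2}-3$, which is positive at $r_1$ and negative at $r_2$.

Suppose $\mu(W)\le0$, and let $C$ be the graph $V=\psi$ of the eigenfunction over
the closure $\overline W$. It is compact and has area $|W|$, and its edge lies in
$B_c$. The geodesics leaving it along $-k_\psi$ have the initial expansion
$\mu\psi\le0$. By (6), they have $J\le1$ up to the first focal point. We claim
that they reach all the generators of $H$ over $B\setminus\overline W$.

Let $y\in B\setminus\overline W$. Then
\begin{equation}
y\notin J^-(C),\qquad h(U,y)\notin J^-(\overline W)\quad\mbox{for all } U.
\tag{11}
\end{equation}
If either statement failed, we could apply the flow of $\xi_c$, with
$t\to-\infty$ in the first case and $t\to+\infty$ in the second. This flow fixes
$B_c$ pointwise and preserves the other components. In the limit two distinct
points of $B$ would be causally related, which is impossible.

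A point of $C$ with $\psi>0$ lies in the chronological future of an interior
point of $\Sigma$, by the time reverse of the deformation used for (5). So the
generator over $y$ starts in $I^-(C)$. By (11), it has a last point $z$ in the
closed set $J^-(C)$, at some $U<0$, and $z\notin I^-(C)$. Consider a causal curve
from $z$ to $C$. By (11) it does not end on the edge. Also, $z$ does not lie on a
generator of $\bar H$ over $W$, since the points with $V\le0$ are excluded by
(11) and those with $V>0$ lie to the future of $E$. The curve is therefore a null
geodesic which meets $C$ along $k_\psi$ and has no interior focal point. It is
not the generator of $H$ through $z$, because $z$ is the last point in $J^-(C)$.
This proves the claim, and (7) gives $A-|W|\le|W|$. \emph{Thus, under (a)--(c)
alone and in every dimension,}
\begin{equation}
A\le2|W|\qquad\mbox{\emph{whenever}}\quad\mu(W)\le0. \tag{12}
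\end{equation}
A piece of one horizon controls the area of all of them. Equality holds for a
hemisphere of the de Sitter horizon, and for a whole horizon of the Nariai
solution.

In four dimensions, where $\Lambda=3$ and $A_0=4\pi$, a sufficiently small $W$
can be found on any cosmological horizon. Assume that $B$ is orientable and that
$T(k,\bar k)\ge0$ on $B$, as the dominant energy condition implies. Then
$G(k,\bar k)\ge3$. Let $K=R_B/2$. Following Galloway and Schoen [18], put
$Y=\zeta-\nabla\ln\psi$, so that the eigenvalue equation reads
$\mu=\nabla\cdot Y-|Y|^2+K-G(k,\bar k)$. Multiply by $f^2$, with $f$ compactly
supported in $W$, and integrate by parts. Completing the square gives
\begin{equation}
\mu(W)\int f^2\le Q(f)\equiv\int\big(|\nabla f|^2+(K-3)f^2\big), \tag{13}
\end{equation}
and this extends to $f\in H^1_0(W)$. By the Gauss-Bonnet theorem,
$Q(1)\le4\pi-3A_c$.

Let $B_c$ be cosmological. If $A_c<2\pi$, then $W=B_c$ in (12) gives $A<4\pi$. If
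$A_c=2\pi$, then $Q(1)<0$. This remains true when the function $1$ is cut off
logarithmically near a point, so we may take $W$ to be $B_c$ minus a small disc.
Again $A<4\pi$.

If $A_c>2\pi$, choose a point $o\in B_c$ and a radius $R$ such that the open
metric ball of radius $R$ about $o$ has area $2\pi$. We use radial test
functions, a method due to Pogorelov and to Colding and Minicozzi (see [19]). Let
$\ell(s)$ be the boundary length of the ball of radius $s$, and ${\cal K}(s)$ its
total curvature. The inequality of Fiala, Hartman and Shiohama-Tanaka
[19, Sec.~2.1] gives
\begin{equation}
d\ell\le(2\pi-{\cal K})\,ds \tag{14}
\end{equation}
as measures on $[0,R]$, also beyond the cut locus. (It is stated there for
complete non-compact surfaces, and $B_c$ can be changed into one outside the
closed ball.) Let $f(s)\ge0$ be non-increasing, with $f'$ Lipschitz and $f(R)=0$.
Two integrations by parts and (14) give
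\[
\int Kf^2=-\int_0^R(f^2)'\,{\cal K}\,ds\le2\pi f(0)^2-\int_0^R(f^2)''\,\ell\,ds,
\]
and hence
\begin{equation}
Q(f)\le2\pi f(0)^2-\int_0^R\big(f'^2+2ff''+3f^2\big)\,\ell\,ds. \tag{15}
\end{equation}
Take $f=\sin\big(\min\{R-s,\pi/2\}\big)$. The bracket in (15) equals $1$ where
$R-s<\pi/2$, and $3$ elsewhere. Since $\int_0^R\ell\,ds=2\pi$, we obtain
$Q(f)\le0$, with strict inequality unless $R=\pi/2$.

If $K$ is not identically $1$, choose $o$ with $K(o)\ne1$. Then $Q$ is negative on
some smooth function compactly supported in the ball. Otherwise $R=\pi/2$, and
$f=\cos s$ would minimise $Q$ and solve $(-\Delta+K-3)f=0$, which at $o$ says
$K(o)=1$. Enclose the support in a smooth connected domain $W$ whose closure lies
in the ball. Then $\mu(W)<0$ and $|W|<2\pi$, so $A<4\pi$. If instead $K\equiv1$,
then $B_c$ is the unit sphere. A hemisphere has $\mu\le0$ by (13), so
$A\le4\pi=A_c$ and there is no other horizon.

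Finally, if no horizon is cosmological, (13) with $f=1$ gives $A_l<4\pi/3$ for
every $l$. \emph{Therefore, for $D=4$, under (a)--(c) with $B$ orientable and
$T(k,\bar k)\ge0$ on $B$,}
\begin{equation}
\sum_{l=1}^nA_l\le\frac{12\pi}{\Lambda}, \tag{16}
\end{equation}
\emph{provided that some horizon is cosmological or that $n\le3$. Equality
requires a single round horizon.} No condition at infinity has been used.

For static vacuum solutions the asymptotic condition can be removed in all
dimensions, and no horizon need be cosmological. The instanton metric is now
real, $\alpha^2d\tau^2+\gamma$, where $\gamma$ is the metric of $\Sigma$. The
lapse $\alpha$ is positive inside $\Sigma$ and vanishes on $B_l$, where
$|\nabla\alpha|=\kappa_l$. The instanton has Ricci curvature $D-1$, and
$\Delta_\gamma\alpha=-(D-1)\alpha$. It is standard that $B$ is totally geodesic,
that the double of $\Sigma$ is smooth, and that the instanton is smooth at $B_l$
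when $\tau$ has the period $2\pi/\kappa_l$. We choose the period
$2\pi/\kappa_{\min}$, where $\kappa_{\min}$ is the least surface gravity.
Integrating the equation for $\alpha$ gives the volume of the instanton,
\begin{equation}
{\cal V}=\frac{2\pi}{\kappa_{\min}}\int_\Sigma\alpha
=\frac{2\pi}{D-1}\sum_l\frac{\kappa_l}{\kappa_{\min}}A_l. \tag{17}
\end{equation}

The hotter horizons now carry conical excesses, so Bishop's theorem cannot be
applied to the instanton as a whole. However, the shortest geodesics from a point
$y$ of the coldest horizon avoid them. To see this, join $y$ to an interior point
$x$ of $\Sigma$ by a shortest path in the double, and fold it into $\Sigma$ by the
reflection. The folded path is still shortest, so it is a smooth geodesic. If it
met $B$ again it would be tangent to $B$ and hence contained in $B$, which is
impossible. Its lift at constant $\tau$ is a shortest path from $y$ to $(\tau,x)$,
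because the projection to $\Sigma$ does not increase length.

So almost every point is reached from $y$ by a geodesic which lies in the smooth
part and has no interior conjugate point. Bishop's estimate along a single such
geodesic [20] states that its length is at most $\pi$, and that the polar volume
element at distance $s$ is at most $\sin^{D-1}s$. Hence
${\cal V}\le|S^D|=2\pi A_0/(D-1)$. \emph{Therefore every static vacuum solution
with compact $\Sigma$ and non-degenerate horizons obeys}
\begin{equation}
A\le\sum_l\frac{\kappa_l}{\kappa_{\min}}A_l\le A_0. \tag{18}
\end{equation}
If $A=A_0$, all the $\kappa_l$ are equal and the instanton is smooth. It has the
volume of $S^D$, so it is round by the equality case of Bishop's theorem, and the
solution is de Sitter space.

We now return to the Kerr-de Sitter family, where the suppression can be
quantified. Put $r=e^{-u}$ and define
\begin{equation}
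v(u)=-\frac1d\left[(1-\epsilon)u+\sum_{i=1}^N
\ln\frac{e^{-2u}+a_i^2}{1+a_i^2}\right]. \tag{19}
\end{equation}
By (2), the area radii $\rho_l\equiv(A_l/A_0)^{1/d}$ equal $e^{-v(u_l)}$, where
$u_1>u_2>0$. With $m=2M/\prod_i(1+a_i^2)$, equation (1) becomes
$2\rho_l^d\sinh u_l=m$. Hence $v(u_1)>v(u_2)$, and
\begin{equation}
F(\rho_l)\equiv\rho_l^{D-3}(1-\rho_l^2)=m\,\frac{\sinh v(u_l)}{\sinh u_l}.
\tag{20}
\end{equation}
One has $v(0)=0$ and
\[
v'(u)=\frac1d\left[\sum_{i=1}^N\frac{2}{1+a_i^2e^{2u}}-1+\epsilon\right]
\le\frac{2N-1+\epsilon}{d}=1.
\]
This expression shows that $v$ is concave, and strictly so unless all the $a_i$
vanish. Its mean slope on $[u_2,u_1]$ is positive, so the numbers
$b_l=v(u_l)/u_l$ satisfy $0<b_1\le b_2\le1$. For $0<b\le1$ the ratio
$\sinh bu/\sinh u$ is non-increasing in $u>0$, because $u\coth u$ is increasing.
It follows that
\[
\frac{\sinh b_1u_1}{\sinh u_1}\le\frac{\sinh b_2u_1}{\sinh u_1}
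\le\frac{\sinh b_2u_2}{\sinh u_2}.
\]
\emph{Therefore every Kerr-de Sitter black hole, in every dimension, obeys}
\begin{equation}
\rho_1^{D-3}(1-\rho_1^2)\le\rho_2^{D-3}(1-\rho_2^2), \tag{21}
\end{equation}
\emph{with equality if and only if all the $a_i$ vanish.} For $D=4$, dividing by
$\rho_2-\rho_1$ recovers the inequality of [12].

The function $F$ increases up to the Nariai radius $\sqrt{(D-3)/(D-1)}$ and
decreases beyond it. Since $\rho_1<\rho_2$, (21) forces $\rho_1$ below the Nariai
radius. It also gives $\rho_2\le\rho_*$, where $\rho_*$ is the larger positive
root of $F(\rho)=F(\rho_1)$. This is the cosmological radius of the
Schwarzschild-de Sitter metric with the same black hole area. So at the $WKB$
level
\begin{equation}
\ln\frac{P}{P_{dS}}\le-\frac{A_0}{4}\big(1-\rho_1^d-\rho_*^d\big)<0, \tag{22}
\end{equation}
where the last step follows from (18). Among the Kerr-de Sitter black holes of a
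given area, the non-rotating one is strictly the most probable.

In summary, a stationary universe satisfying (a)--(c) with two or more horizons
is less probable than empty de Sitter space in each of the three settings (9),
(16) and (18). The constant $A_0$ cannot be lowered, since it is approached by
small Schwarzschild-de Sitter black holes. The bounds (16) and (18) apply to the
solutions of [6], and (16) applies to exact solutions of the type found
numerically in [5].

Some cases are not settled here. We have not treated degenerate horizons. For
rotating or non-vacuum solutions without a regular point of infinity, we have
only (12) when $D\ge5$, and when $D=4$ we have left out the case of four or more
horizons of which none is cosmological. We also do not know whether (21) holds
for all stationary solutions with two horizons.

\vspace*{0.3in}
{\bf References:}
\vspace*{0.2in}

1. J.B. Hartle and S.W. Hawking, {\it Phys. Rev.} {\bf D}\underline{28}, 2960
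(1983).

2. Z.C. Wu, gr-qc/0412041.

3. P. Draper and S. Farkas, arXiv:2203.02426; E.K. Morvan, J.P. van der Schaar
and M.R. Visser, arXiv:2203.06155; arXiv:2212.12713.

4. S.-P. Wu, J.-Z. Liu, Y.-X. Liu and S.-W. Wei, arXiv:2610.26094.

5. O.J.C. Dias, G.W. Gibbons, J.E. Santos and B. Way, {\it Phys. Rev. Lett.}
\underline{131}, 131401 (2023); O.J.C. Dias, J.E. Santos and B. Way,
arXiv:2406.10333.

6. S. McCormick, arXiv:2612.13691, and references therein.

7. R. Bousso, {\it JHEP} \underline{07}, 004 (1999); \underline{11}, 038 (2000);
\underline{04}, 035 (2001).

8. W. Boucher, G.W. Gibbons and G.T. Horowitz, {\it Phys. Rev.}
{\bf D}\underline{30}, 2447 (1984).

9. L. Ambrozio, arXiv:1503.03803; S. Borghini and L. Mazzieri, arXiv:1710.10990;
arXiv:1711.07024; G. Colombo, A. Freitas, L. Mari and M. Rigoli,
arXiv:2412.05238.

10. G.W. Gibbons, S.A. Hartnoll and C.N. Pope, {\it Phys. Rev.}
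{\bf D}\underline{67}, 084024 (2003).

11. G.W. Gibbons, M.J. Perry and C.N. Pope, hep-th/0506233.

12. K. Maeda, T. Koike, M. Narita and A. Ishibashi, gr-qc/9712029.

13. M. Gadioux and H. Wang, arXiv:2412.04551.

14. S.W. Hawking, {\it Phys. Rev. Lett.} \underline{26}, 1344 (1971).

15. G.W. Gibbons, H. Lu, D.N. Page and C.N. Pope, {\it J. Geom. Phys.}
\underline{53}, 49 (2005).

16. B. O'Neill, {\it Semi-Riemannian Geometry}, Academic Press (1983), Chapters
10 and 14.

17. L. Andersson, M. Mars and W. Simon, {\it Adv. Theor. Math. Phys.}
\underline{12}, 853 (2008).

18. G.J. Galloway and R. Schoen, {\it Commun. Math. Phys.} \underline{266}, 571
(2006).

19. P. B\'erard and P. Castillon, {\it Rev. Mat. Iberoam.} \underline{30}, 1237
(2014), arXiv:1111.5928, and references therein.

20. R.L. Bishop and R.J. Crittenden, {\it Geometry of Manifolds}, Academic Press
(1964), Chapter 11.

\end{document}
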